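\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{comment}{\par\medskip\noindent\textbf{Comment:}}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\Wrc}{W^{\mathrm{rc}}}
\newcommand{\Wqc}{W^{\mathrm{qc}}}
\newcommand{\Wpc}{W^{\mathrm{pc}}}
\newcommand{\Wpl}{W_{\mathrm{pl}}}

\begin{document}
\title{Relaxing the squared distance to the rotation group in every dimension}
\author{Claude}
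\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relaxation of the elastic energy $W=\dist^2(\cdot,\SO_n)$ is known for $n=2$, where it is polyconvex and given by an algebraic formula. We compute the rank-one convex envelope of $W$ for every $n$. It is governed by a single threshold for the singular values; for $n=3$ it has a closed form involving the Lambert function. We then show that for $n\ge3$ the quasiconvex envelope is exponentially close to this function in two opposite regimes of large strain. In one of them we determine the exact order of its deviation from the planar formula. It follows that for $n\ge 3$ the quasiconvex envelope is not semialgebraic, is not polyconvex, and is not obtained after finitely many laminations. We do not prove that the two envelopes coincide everywhere.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting}

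Let $n\ge2$, and equip the space $M_n$ of real $n\times n$ matrices with the Euclidean norm. A standard model for the energy density of an elastic body is
\[
W(A)=\dist^2(A,\SO_n).
\]
Under compression, a body with this density can lower its energy by forming fine oscillations. We are interested in the following question:
\begin{quote}
How much energy do such oscillations save?
\end{quote}
The least energy at average deformation gradient $A$ is the \emph{quasiconvex envelope}
\begin{equation}\label{eq:qc}
\Wqc(A)=\inf_{\phi\in W^{1,2}(\T^n,\R^n)}\int_{\T^n}W(A+d\phi),\qquad \T^n=\R^n/\mathbb Z^n.
\end{equation}
The least energy reachable by repeated layering is the \emph{rank-one convex envelope} $\Wrc$, the largest function below $W$ which is convex along every line with rank-one direction. It is the decreasing limit of the functions $W^{(0)}=W$,
\[
W^{(\nu+1)}(A)=\inf\big\{tW^{(\nu)}(B)+(1-t)W^{(\nu)}(C)\big\},
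\]
where the infimum is over $A=tB+(1-t)C$ with $t\in[0,1]$ and $\operatorname{rank}(B-C)\le1$. The \emph{polyconvex envelope} $\Wpc$ is the largest convex function of the minors lying below $W$. One has $\Wpc\le\Wqc\le\Wrc$; see \cite{Dac} for these facts.

Every $A\in M_n$ can be written as $U\diag(\lam)U'$ with $U,U'\in\SO_n$ and a unique $\lam$ in
\[
\Lambda=\{\lam\in\R^n \,|\, \lam_1\ge\dots\ge\lam_{n-1}\ge|\lam_n|\}.
\]
The $\lam_i$ are the \emph{signed singular values} of $A$, and $W(A)=\sum_i(\lam_i-1)^2$. The envelopes depend only on $\lam$, and we use the same letter for a function of $A$ and the corresponding function of $\lam$. Set
\begin{equation}\label{eq:planar}
\Wpl(A)=W(A)-(1-\lam_{n-1}-\lam_n)_+^2 .
\end{equation}
For $n=2$ all three envelopes equal $\Wpl$ \cite{Sil,Dol}. The computation of $\Wqc$ for $n=3$ is recorded as open in \cite[Appendix A.2.3]{MGN}, and as far as we know $\Wrc$ has not been computed for any $n\ge3$.

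\subsection{The rank-one convex envelope}

To state the formula we attach a threshold to each $\lam\in\Lambda$. Let
\[
j(s)=\#\{1\le i\le n-1 \,|\, \lam_i<s\},
\]
and let $\gamma:\R\to\R$ be the continuous, piecewise smooth function determined by
\begin{equation}\label{eq:gamma}
\begin{cases}
\gamma(s)=2-\frac2n-s, & s\ge\lam_1,\\[3pt]
\gamma'(s)=j(s)\Big(1-\dfrac{2}{s+\gamma(s)}\Big), & \lam_{n-1}<s<\lam_1,\\[7pt]
\gamma(s)=\gamma(\lam_{n-1}), & s\le\lam_{n-1}.
\end{cases}
\end{equation}
We shall see that $\gamma$ is well defined and non-increasing. The \emph{threshold} $\tau=\tau(\lam)$ is its unique fixed point. Let $k$ be the number of indices $1\le i\le n$ with $\lam_i<\tau$, and define
\begin{equation}\label{eq:V}
V(A)=\sum_{i\le n-k}(\lam_i-1)^2+k(1-\tau)^2+2(1-\tau)\Big(\tau-\tau^{1-k}\prod_{i>n-k}\lam_i\Big).
\end{equation}
Thus $V=W$ if $k=0$, and $V=W-(\tau-\lam_n)^2$ if $k=1$.

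\begin{theorem}\label{thm:main}
For every $n\ge2$, $\ \Wrc=V$ on $M_n$.
\end{theorem}

\begin{corollary}\label{cor:ball}
If $\lam_1\le1-\frac1n$, then
\[
\Wrc(A)=\frac{3n-2}{n^2}-\frac2n\Big(\frac n{n-1}\Big)^{n-1}\det A .
\]
For $t\ge0$, $\ \Wrc(tI)<W(tI)$ if and only if $t<1-\frac1n$.
\end{corollary}

\paragraph{Concrete example}
Let $n=3$ and $\lam=(a,b,c)$. Denote by $\mathcal L$ the Lambert function, that is, the inverse of $x\mapsto xe^x$ on $[0,\infty)$. Set
\[
\tau_0=\tfrac12+\tfrac16e^{4/3-2a},\qquad \al_0=1+\mathcal L\big(\tfrac13e^{1/3-2(a-b)}\big).
\]

\begin{corollary}\label{cor:three}
For $n=3$,
\[
\Wrc(A)=
\begin{cases}
\frac79-\frac32\,abc, & a\le\frac23,\\[3pt]
(a-1)^2+2(1-\tau_0)\big(1-\frac{bc}{\tau_0}\big), & a\ge\frac23,\ b\le\tau_0,\\[3pt]
W(A)-(\al_0-b-c)_+^2, & a\ge\frac23,\ b\ge\tau_0 .
\end{cases}
\]
\end{corollary}

The last line is \eqref{eq:planar} with the number $1$ replaced by $\al_0\in(1,\frac43]$. The third direction therefore lowers the energy however strongly it is stretched, although its effect decays exponentially in $a-b$.

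\subsection{Bounds for the quasiconvex envelope}

Theorem~\ref{thm:main} gives $\Wqc\le V$. The next two results are lower bounds valid for arbitrary oscillations. The first shows that the exponential rate just observed is also the rate for $\Wqc$.

\begin{theorem}\label{thm:gap}
Let $n\ge3$, and suppose that $g:=\lam_{n-2}-\lam_{n-1}\ge3$. Then
\[
\tfrac13(1-\lam_{n-1}-\lam_n)_+\,e^{-2g}\le \Wpl(A)-V(A)\le\Wpl(A)-\Wqc(A)\le123\,e^{-2g}.
\]
\end{theorem}

This rules out a formula of the planar type. Recall that a function is \emph{semialgebraic} if its graph is a finite union of sets defined by finitely many polynomial equations and inequalities.

\begin{corollary}\label{cor:trans}
For $n\ge3$, $\Wqc$ is not semialgebraic. Moreover, for every $\nu$ and every sufficiently large $a$ (depending on $\nu$), the matrix $A=\diag(a,\dots,a,0,0)$ satisfies
\[
\Wpc(A)<\Wqc(A)\le\Wrc(A)<W^{(\nu)}(A).
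\]
\end{corollary}

The second result concerns the opposite regime, where the $n-1$ largest singular values are equal. It shows that the constant $2-\frac2n$ in \eqref{eq:gamma} is the correct one for $\Wqc$ as well.

\begin{theorem}\label{thm:equal}
Let $n\ge3$. There are constants $C,c>0$, depending only on $n$, such that if $\lam=(s,\dots,s,x-s)$ with $s\ge1$ and $0\le x\le2-\frac2n$, then
\[
V(A)-Ce^{-cs}\le\Wqc(A)\le V(A)=W(A)-\big(2-\tfrac2n-x\big)^2 .
\]
\end{theorem}

\begin{comment}
Our results determine $\Wrc$ completely, but $\Wqc$ only asymptotically. The equality $\Wqc=V$ for $n\ge3$ remains unproved; see Section~\ref{sec:discussion}.
\end{comment}

\paragraph{Related works}
The planar envelope is due to \v Silhav\'y \cite{Sil} and Dolzmann \cite{Dol}. Further planar results, including the effect of a determinant constraint, appear in \cite{MGN,MGK}. In all dimensions, Zhang \cite{Zha} proved that $\Wqc\ge c_nW$ for some $c_n>0$. The upper bound in Section~\ref{sec:upper} is a maximum principle version of a staircase laminate, a device going back to Faraco \cite{Far}; the layering that it encodes is analogous to the one behind Burkholder's function \cite{BM}. The second derivative formula in Appendix~\ref{app} is classical, see e.g.~\cite{Ball}.

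The proof of Theorem~\ref{thm:gap} uses the planar identity
\begin{equation}\label{eq:square}
(b-1)^2+(c-1)^2=(b+c-1)^2+1-2bc,
\end{equation}
whose last term is a Jacobian and can be integrated exactly. This way of bounding the energy is used in \cite{Dol,Sha}. The proof also uses the recent theorem \cite{AAB} that Burkholder's function is quasiconvex.

\paragraph{Structure of this paper}
Section~\ref{sec:threshold} studies the threshold. Section~\ref{sec:envelope} contains the proofs of Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:quant} those of the bounds on $\Wqc$. Section~\ref{sec:discussion} describes what is left open.

\section{The threshold}\label{sec:threshold}

\subsection{Basic properties}

Set $\al(s)=s+\gamma(s)$, and $w(s)=2/\al(s)-1$ for $s\ge\lam_{n-1}$. For $s>\lam_{n-1}$, Equation \eqref{eq:gamma} reads
\begin{equation}\label{eq:alpha}
\gamma'=-jw,\qquad \al'=\frac{j+1}{\al}\Big(\al-\frac{2j}{j+1}\Big).
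\end{equation}

\begin{lemma}\label{lem:basic}
On $[\lam_{n-1},\infty)$ the function $\al$ is well defined and non-decreasing, and
\[
\max\Big(1,\frac{2j}{j+1}\Big)\le\al\le2-\frac2n .
\]
The threshold is well defined, continuous on $\Lambda$, and independent of $\lam_n$. If $k\ge2$, then $1-\frac1k\le\tau\le1-\frac1n$, and $\tau$ is unchanged when the last $k$ entries of $\diag(\lam)$ are replaced by arbitrary numbers in $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
Solve \eqref{eq:alpha} in the direction of decreasing $s$. On an interval where $j$ is constant, a solution which starts at or above the equilibrium $2j/(j+1)$ moves towards it and does not cross it. The solution starts at the equilibrium for $j=n-1$, and the equilibrium drops whenever $j$ does. Since $j\ge1$ for $s>\lam_{n-1}$, the claims on $\al$ follow.

In particular $0<w\le1$. Hence $\gamma$ is non-increasing and $s-\gamma(s)$ has slope at least $1$, so $\tau$ exists and is unique. Since $j$ depends continuously on $\lam$ in $L^1_{\mathrm{loc}}$, Gronwall's inequality shows that $\gamma$ and $\tau$ are continuous in $\lam$. Neither involves $\lam_n$.

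If $k\ge2$, then $j(\tau)=k-1$ and $\al(\tau)=2\tau$, which gives the bounds on $\tau$. The replacement in the last claim does not alter $j$ on $(\tau,\infty)$, so it does not alter $\gamma$ on $[\tau,\infty)$.
\end{proof}

The value of \eqref{eq:V} stays the same if entries equal to $\tau$ are counted among the last $k$. Thus $V$ is continuous.

In the interior $\Lambda^\circ$ of $\Lambda$, each function $\gamma(\lam_m)-\lam_m$ is real analytic, being obtained by composing analytic flows. It has the sign of $\tau-\lam_m$, and it is negative when $\lam_n>1$, so it does not vanish identically. We call $\lam\in\Lambda^\circ$ \emph{generic} if none of these $n$ functions vanishes at $\lam$. Near a generic point $k$ is constant, and $\tau$ and $V$ are analytic.

\subsection{Dependence on the singular values}

We write $\partial_i=\partial/\partial\lam_i$; a prime always denotes $d/ds$. For $i\le n-1$ and $s\le\lam_i$, set
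\[
\ka_i(s)=w(\lam_i)\exp\Big(-\int_s^{\lam_i}\frac{2j}{\al^2}\Big),
\]
where the integrand is read as zero when $j=0$. In $\Lambda^\circ$ we have
\begin{equation}\label{eq:kappa}
\partial_i\gamma(s)=-\ka_i(s)\quad(s<\lam_i),\qquad \partial_i\gamma(s)=0\quad(s>\lam_i).
\end{equation}
Indeed, raising $\lam_i$ by $\epsilon$ lowers $j$ by one on an interval of length $\epsilon$. By \eqref{eq:alpha}, this lowers $\gamma$ at the left end of that interval by $\epsilon w(\lam_i)+o(\epsilon)$. Further to the left the perturbation solves the linearized equation $\ka_i'=2j\ka_i/\al^2$. Together with \eqref{eq:alpha}, this equation also gives
\begin{equation}\label{eq:alkappa}
(\al\ka_i)'=(j+1)\ka_i,\qquad (\al\ka_i)(\lam_i)=2-\al(\lam_i).
\end{equation}

The rank-one convexity of $V$ will be reduced to the following inequality.

\begin{lemma}\label{lem:key}
For $i\le n-1$ and $\lam_{n-1}\le s\le\lam_i$,
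\[
0<\ka_i(s)\le w(s)\le1,\qquad \big(1+\ka_i(s)\big)\big(\lam_i+\gamma(s)\big)\ge2 .
\]
\end{lemma}

\begin{proof}
As $w$ is non-increasing, $\ka_i(s)\le w(\lam_i)\le w(s)$. Write $\ka=\ka_i$ and $Z=(1+\ka)(\lam_i+\gamma)-2$, so that $Z(\lam_i)=0$. From $\ka'=\frac12j\ka(1+w)^2$ and $\gamma'=-jw$ we get
\[
Z'-\frac{\ka'}{1+\ka}Z=\frac{j}{1+\ka}\big(\ka(1+w)^2-w(1+\ka)^2\big)=\frac{j(\ka-w)(1-\ka w)}{1+\ka}\le0 .
\]
Hence $Z/(1+\ka)$ is non-increasing, and $Z\ge0$ to the left of $\lam_i$.
\end{proof}

\subsection{First derivatives}

Set $v=V/2$, $v_i=\partial_iv$ and $v_{il}=\partial_i\partial_lv$. We call an index $i\le n-k$ \emph{large}, and an index $m>n-k$ \emph{small}. Define
\[
s_0=\max(\tau,\lam_{n-1}),\qquad u=\tau-\tau^{1-k}\prod_{r>n-k}\lam_r,\qquad \eta_m=\tau^{1-k}\prod_{r>n-k,\ r\ne m}\lam_r .
\]
Then $\gamma(s_0)=\tau$. For small $m$ we have $|\eta_m|\le1$ and $u=\tau-\eta_m\lam_m$.

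\begin{lemma}\label{lem:first}
$v$ is $C^1$ on $\Lambda$, up to the boundary. For $k\ge1$,
\begin{equation}\label{eq:first}
v_i=\lam_i-1+u\,\ka_i(s_0)\quad(i\text{ large}),\qquad v_m=-(1-\tau)\eta_m\quad(m\text{ small}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lam$ be generic with $k\ge1$. The threshold does not depend on the small entries, which gives the second formula. Differentiating $\gamma(\tau)=\tau$ we obtain, for large $i$,
\begin{equation}\label{eq:dtau}
\partial_i\tau=-\frac{\ka_i(s_0)}{1+(k-1)w(s_0)} .
\end{equation}
The derivative of the right hand side of \eqref{eq:V} with respect to $\tau$ is $-2u\big(1+(k-1)w(s_0)\big)$; for $k\ge2$ we use here that $w(\tau)=1/\tau-1$. This proves the first formula.

It remains to check that the formulas match when an entry equals $\tau$ and can be counted either as large or as small. The choice does not affect $u$, nor $\eta_m$ for the other small indices. If $\lam_i=\tau$ with $i\le n-1$, then $s_0=\tau$ and $\ka_i(s_0)=1/\tau-1$. The first formula then gives $-(1-\tau)(1-u/\tau)$, and so does the second. If $\lam_n=\tau$, then $u=0$, and \eqref{eq:first} with $k=1$ gives the gradient of $W/2$. Thus the gradient extends continuously to all of $\Lambda$.
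\end{proof}

\section{Computing the envelope}\label{sec:envelope}

We prove that $V\le W$, that $\Wrc\le V$, and that $V$ is rank-one convex.

\subsection{Pointwise bound}

\begin{lemma}\label{lem:below}
$W-V$ is non-negative and bounded on $M_n$.
\end{lemma}

\begin{proof}
For $k=0$ it vanishes. For $k=1$ it equals $(\tau-\lam_n)^2$, and $0<\tau-\lam_n\le\tau+\lam_{n-1}=\al(\lam_{n-1})<2$.

Let $k\ge2$, and regard $W-V$ as a polynomial in the small entries on the cube $[-\tau,\tau]^k$. It is bounded in terms of $n$, since $\frac12\le\tau<1$. It vanishes together with its gradient at $(\tau,\dots,\tau)$. Its Hessian has diagonal entries $2$, and by Lemma~\ref{lem:basic} the other entries have modulus at most $2(1-\tau)/\tau\le2/(k-1)$. By diagonal dominance the polynomial is convex on the cube, hence non-negative there.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
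$\Wrc\le V$.
\end{proposition}

\begin{proof}
We identify diagonal matrices with points of $\R^n$. There $\Wrc$ is continuous and convex in each entry separately. Both $\Wrc$ and $V$ are invariant under permutations and under changes of an even number of signs.

By Lemma~\ref{lem:below}, $D=\Wrc-V$ is bounded above. Suppose that it is positive somewhere. Then
\[
D(\lam)\exp\big(-\tfrac14\max(1,\lam_1)\big)
\]
attains a positive maximum at some $\lam\in\Lambda$. Since $D\le0$ wherever $V=W$, we have $k\ge1$.

Suppose that $k\ge2$, and let the small entries range over $[-\tau,\tau]^k$. On this cube $V$ is affine in each entry, and the exponential weight is constant because $\tau<1$. So the maximum is also attained at a vertex. At a vertex with positive product $V=W$. We may therefore replace $\lam$ by $(\lam_1,\dots,\lam_{n-k},\tau,\dots,\tau,-\tau)$, for which $k=1$.

Assume then that $k=1$, and write $b=\lam_{n-1}$ and $\al=\al(b)=b+\tau$. For $\lam_n\in[-b,\tau]$ the function $V$ is affine in $\lam_n$, with slope $-2(1-\tau)$. Thus $D$ is convex on this interval and non-positive at its right end, and we may assume that $\lam_n=-b$.

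We now move beyond the left end. Let $i$ be the first index with $\lam_i=b$. For small $\epsilon>0$, the signed singular values of $\lam-\epsilon e_n$ are $\lam+\epsilon e_i$. At $\lam$ we have $u=\al$ and $\ka_i(s_0)=2/\al-1$, so Lemma~\ref{lem:first} gives $v_i=b+1-\al=1-\tau$. Hence
\[
V(\lam-\epsilon e_n)=V(\lam)+2(1-\tau)\epsilon+o(\epsilon),
\]
which agrees up to $o(\epsilon)$ with the affine continuation of $V$. Since
\[
\lam=\frac{\al}{\al+\epsilon}(\lam-\epsilon e_n)+\frac{\epsilon}{\al+\epsilon}(\lam+\al e_n),\qquad D(\lam+\al e_n)\le0,
\]
the separate convexity of $\Wrc$ and the choice of $\lam$ give
\[
D(\lam)\le\frac{\al}{\al+\epsilon}D(\lam+\epsilon e_i)+o(\epsilon)\le\frac{\al\,e^{\epsilon/4}}{\al+\epsilon}D(\lam)+o(\epsilon).
\]
This is impossible for small $\epsilon$, because $D(\lam)>0$ and $\al<2$.
\end{proof}

\subsection{Rank-one convexity}

At a generic point define, for $i<l$,
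\begin{equation}\label{eq:hpq}
h_i=v_{ii},\qquad p_{il}=\frac{v_i-v_l}{\lam_i-\lam_l}+v_{il},\qquad q_{il}=\frac{v_i+v_l}{\lam_i+\lam_l}-v_{il}.
\end{equation}
We call a system of numbers $(h,p,q)$ \emph{admissible} if there is a symmetric positive semidefinite matrix $E$ such that
\begin{equation}\label{eq:adm}
E_{ii}\le h_i,\qquad -q_{il}\le E_{il}\le p_{il}\quad(i<l).
\end{equation}
Convex combinations of admissible systems are admissible. We use the following criterion, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:criterion}
If the system \eqref{eq:hpq} is admissible at every generic point, then $V$ is rank-one convex on $M_n$.
\end{lemma}

\begin{proposition}\label{prop:adm}
The system \eqref{eq:hpq} is admissible at every generic point.
\end{proposition}

\begin{proof}
If $k=0$, then $h_i=p_{il}=1$ and $q_{il}=1-2/(\lam_i+\lam_l)$. Here $\lam_i+\lam_l\ge\lam_{n-1}+\tau=\al(\lam_{n-1})\ge1$, so we may take all entries of $E$ equal to $1$. From now on $k\ge1$.

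\medskip\noindent\emph{Step 1: small indices.}
Since $v$ is an affine function of the product of the small entries, $h_m=0$ and $p_{mm'}=q_{mm'}=0$ for small $m,m'$. Let $i$ be large and $m$ small, and write $\ka_i=\ka_i(s_0)$. By \eqref{eq:first} we have $v_{im}=-\eta_m\ka_i$, and
\begin{align*}
(\lam_i-\lam_m)\,p_{im}&=\lam_i-1+\tau\ka_i+\eta_m(1-\tau-\ka_i\lam_i),\\
(\lam_i+\lam_m)\,q_{im}&=\lam_i-1+\tau\ka_i-\eta_m(1-\tau-\ka_i\lam_i).
\end{align*}
As $|\eta_m|\le1$, both right hand sides are convex combinations of
\[
(1-\ka_i)(\lam_i-\tau)\qquad\text{and}\qquad(1+\ka_i)(\lam_i+\tau)-2 .
\]
These are non-negative by Lemma~\ref{lem:key}. We may therefore take the rows and columns of $E$ with small index to be zero. In the rest of the proof all indices are large.

\medskip\noindent\emph{Step 2: second derivatives.}
For $i\le l$ and $s<\lam_l$ set
\[
K_{il}(s)=\partial_l(\al\ka_i)(s)=-\ka_i\ka_l+\al\,\partial_l\ka_i ,
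\]
and define $K_{il}(\lam_l)$ as the limit from the left. Differentiating \eqref{eq:alkappa} gives
\begin{equation}\label{eq:K}
K_{il}'=\frac{j+1}{\al}\big(K_{il}+\ka_i\ka_l\big),\qquad \lam_{n-1}<s<\lam_l .
\end{equation}
To find the terminal values, write
\[
(\al\ka_i)(s)=2-\al(\lam_i)-\int_s^{\lam_i}(j+1)\ka_i .
\]
For $i<l$, only the jump of $j$ at $\lam_l$ contributes to $\partial_l$ in the limit $s\nearrow\lam_l$. For $i=l$, the derivative of $\al(\lam_i)$ with respect to $\lam_i$ is $\al'(\lam_i+)=1-(n-i)w(\lam_i)$, and that of the integral tends to $(n-i)w(\lam_i)$. Therefore
\begin{equation}\label{eq:Kend}
K_{ii}(\lam_i)=-1,\qquad K_{il}(\lam_l)=\ka_i(\lam_l)\quad(i<l).
\end{equation}

Put $\theta=u/\al(s_0)\in[0,1]$ and $\sigma=k/\big(1+(k-1)w(s_0)\big)$. We claim that, with all functions of $s$ evaluated at $s_0$,
\begin{equation}\label{eq:second}
v_i=\lam_i-1+\theta\al\ka_i,\qquad v_{il}=\delta_{il}+\theta K_{il}-(1-\theta)\sigma\ka_i\ka_l .
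\end{equation}
The first formula is \eqref{eq:first}. If $k=1$, then $\sigma=1$ and $v_{il}=\delta_{il}-\ka_i\ka_l+u\,\partial_l\ka_i$, which is the second. If $k\ge2$, then $s_0=\tau$, $\al(\tau)=2\tau$ and $1-2\theta=\tau^{-k}\prod_{r>n-k}\lam_r$. Hence $\partial_l\theta=k(1-2\theta)\partial_l\tau/(2\tau)$. Using $(\al\ka_i)'(\tau)=k\ka_i$ we find
\[
v_{il}=\delta_{il}+\theta\big(K_{il}+k\ka_i\partial_l\tau\big)+k(1-2\theta)\ka_i\partial_l\tau ,
\]
and \eqref{eq:dtau} gives \eqref{eq:second}.

By \eqref{eq:second}, the system \eqref{eq:hpq} on the large indices equals
\[
\theta\,(\hat h,\hat p,\hat q)(s_0)+(1-\theta)\,(h^\sigma,p^\sigma,q^\sigma)(s_0),
\]
where, as functions of $s$ and of a parameter $\rho>0$,
\begin{align*}
\hat h_i&=1+K_{ii}, & h_i^\rho&=1-\rho\ka_i^2,\\
\hat p_{il}&=1+\frac{\al(\ka_i-\ka_l)}{\lam_i-\lam_l}+K_{il}, & p_{il}^\rho&=1-\rho\ka_i\ka_l,\\
\hat q_{il}&=1+\frac{\al(\ka_i+\ka_l)-2}{\lam_i+\lam_l}-K_{il}, & q_{il}^\rho&=1-\frac{2}{\lam_i+\lam_l}+\rho\ka_i\ka_l .
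\end{align*}
It suffices to prove that each of the two systems is admissible.

\medskip\noindent\emph{Step 3: the system $(h^\sigma,p^\sigma,q^\sigma)$.}
Extend $\ka_i$ by zero to $s>\lam_i$, and set
\[
B^\rho_{il}(s)=\min(\ka_i,\ka_l)-\rho\ka_i\ka_l .
\]
If $\rho\ka_i\le1$ for all $i$, then $B^\rho$ is the Gram matrix of the functions $1_{(0,\ka_i)}-\rho\ka_i$ in $L^2(0,1/\rho)$, so it is positive semidefinite. By Lemma~\ref{lem:key} this applies to $B^1(s)$ for all $s\ge s_0$. It also applies to $B^\sigma(s_0)$, because $\sigma\ka_i\le\sigma w\le1$ at $s_0$.

Clearly $B^\rho_{ii}\le h^\rho_i$ and $B^\rho_{il}\le p^\rho_{il}$. For $i<l$ and $s_0\le s\le\lam_l$ we have $\gamma(s)\le s\le\lam_l<\lam_i$. Lemma~\ref{lem:key}, applied to both indices, then gives
\[
q^\rho_{il}+B^\rho_{il}=1+\min(\ka_i,\ka_l)-\frac2{\lam_i+\lam_l}\ge0 .
\]
In particular $(h^\sigma,p^\sigma,q^\sigma)(s_0)$ is admissible, with $E=B^\sigma(s_0)$.

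\medskip\noindent\emph{Step 4: the system $(\hat h,\hat p,\hat q)$.}
Write $\mu=(j+1)/\al$, and for $s_0\le s\le\lam_1$ define
\[
E(s)=\int_s^{\lam_1}\mu(r)\,e^{-\int_s^r\mu}\,B^1(r)\,dr .
\]
This matrix is positive semidefinite and solves $E'=\mu(E-B^1)$. Moreover $E_{il}(\lam_l)=0$ for $i\le l$.

Let $X$ be one of the functions $\hat h_l-E_{ll}$, $\ \hat p_{il}-E_{il}$, $\ \hat q_{il}+E_{il}$ on $[s_0,\lam_l]$. By \eqref{eq:alkappa} and \eqref{eq:K},
\[
X'=\mu(X-Y),
\]
where $Y$ is respectively $h^1_l-B^1_{ll}$, $\ p^1_{il}-B^1_{il}$, $\ q^1_{il}+B^1_{il}$. By Step 3, $Y\ge0$. Hence $X(s_0)\ge0$ provided that $X(\lam_l)\ge0$.

At $s=\lam_l$ we have $\al=\lam_l+\gamma$ and $\al\ka_l=2-\al$. With \eqref{eq:Kend}, this gives at that point
\[
\hat h_l=0,\qquad \hat p_{il}=\frac{(1+\ka_i)(\lam_i+\gamma)-2}{\lam_i-\lam_l},\qquad \hat q_{il}=\frac{(1-\ka_i)(\lam_i-\gamma)}{\lam_i+\lam_l}.
\]
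All three are non-negative by Lemma~\ref{lem:key}. Thus $E(s_0)$ satisfies \eqref{eq:adm} for $(\hat h,\hat p,\hat q)(s_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:adm}, $V$ is rank-one convex. By Lemma~\ref{lem:below} it lies below $W$, so $V\le\Wrc$. Proposition~\ref{prop:upper} is the reverse inequality. \qed

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
If $\lam_1\le1-\frac1n$, then $\tau=1-\frac1n$, and the formula is \eqref{eq:V} with $k=n$. For $0\le t\le1-\frac1n$, the function $t\mapsto(W-V)(tI)$ is strictly convex and vanishes to second order at the right endpoint, so it is positive before that point. For $t\ge1-\frac1n$ we have $\tau=2-\frac2n-t\le t$, so $k=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The case $a\le\frac23$ is Corollary~\ref{cor:ball}. On any interval where $j=1$, Equation \eqref{eq:alpha} says that
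\begin{equation}\label{eq:integral}
(\al-1)e^{\al-2s}\ \text{ is constant.}
\end{equation}
For $n=3$ this holds on $[b,a]$, and $\al(a)=\frac43$. Hence $\al(b)=\al_0$. For this solution the equation $\al(s)=2s$ becomes $2s-1=\frac13e^{4/3-2a}$, that is $s=\tau_0$. If $a\ge\frac23$ and $b\le\tau_0$, then $\tau=\tau_0$ and we use \eqref{eq:V} with $k=2$. If $b\ge\tau_0$, then $\tau=\al_0-b$ and $k\le1$.
\end{proof}

\section{Quantitative analysis of the quasiconvex envelope}\label{sec:quant}

Throughout this section $n\ge3$.

\subsection{Pointwise bound}

We write a matrix $G\in M_2$ as the map $\zeta\mapsto G_+\zeta+G_-\bar\zeta$ of $\mathbb C$. Then
\[
|G|^2=2|G_+|^2+2|G_-|^2,\qquad \det G=|G_+|^2-|G_-|^2,
\]
and the signed singular values of $G$ are $|G_+|\pm|G_-|$. For $F\in M_n$, let $\check F$ be its upper left $(n-2)\times(n-2)$ block and $\tilde F$ its lower right $2\times2$ block.

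\begin{lemma}\label{lem:block}
Let $A=\diag(\lam)$ with $\lam\in\Lambda$ and $a:=\lam_{n-2}\ge1$. For $F\in M_n$ put $x=2|\tilde F_+|$ and $y=2|\tilde F_-|$. Then
\[
W(F)\ge|\check A-I|^2+2\langle\check A-I,\check F-\check A\rangle+(x-1)^2+1-2\det\tilde F-2(y+4-2a)_+ .
\]
\end{lemma}

\begin{proof}
Let $R\in\SO_n$ and $\delta=1-|\tilde R_+|$. Since $\tilde R$ is a contraction, $|\tilde R_-|\le\delta\le1$.

If $C$ is the lower left block of $R$, then $I-\check R^T\check R=C^TC$ and $I-\tilde R\tilde R^T=CC^T$. So $\check R$ and $\tilde R$ have the same singular values, apart from those equal to $1$. By Jacobi's identity for complementary minors, they also have the same determinant. The trace of a matrix is at most the sum of its signed singular values, hence $\tr(I-\check R)\ge2-2|\tilde R_+|=2\delta$. It follows that
\begin{align*}
|\check F-\check R|^2&\ge2\langle\check A-I,\check F-\check R\rangle-|\check A-I|^2\\
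&=|\check A-I|^2+2\langle\check A-I,\check F-\check A\rangle+2\sum_{i\le n-2}(\lam_i-1)(1-R_{ii})\\
&\ge|\check A-I|^2+2\langle\check A-I,\check F-\check A\rangle+4(a-1)\delta .
\end{align*}
For the other block,
\[
|\tilde F-\tilde R|^2+2\det\tilde F\ge x^2-2x|\tilde R_+|-2y|\tilde R_-|+2|\tilde R_+|^2\ge(x-1)^2+1-2\delta(y+2).
\]
Add the two inequalities and minimize over $R$.
\end{proof}

\subsection{An exponential tail estimate}

Let $S$ be the Fourier multiplier on $L^2(\T^2,\mathbb C)$ which annihilates constants and sends $\partial_\zeta\phi$ to $\partial_{\bar\zeta}\phi$. It satisfies $\int|SX|^2=\int|X|^2-|\int X|^2$. We use the following result, \cite[Theorem 1]{AAB}:
\begin{quote}\emph{
The function $L:M_2\to\R$ which equals $\det G$ when $|G_+|+|G_-|\le1$, and $2|G_+|-1$ otherwise, is quasiconvex.}
\end{quote}

\begin{lemma}\label{lem:tail}
If $|X|\le1$ on $\T^2$ and $\ell\ge1$, then $2\int_{\T^2}(|SX|-\ell)_+\le\frac12e^{1-\ell}$.
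\end{lemma}

\begin{proof}
Subtract the determinant from $L$, compose with a reflection and rescale. This shows that for every $s>0$ the function
\[
L_s(G_+,G_-)=\big(|G_+|^2-(s-|G_-|)^2\big)\,1_{\{|G_+|+|G_-|>s\}}
\]
is quasiconvex. It is continuous, has quadratic growth, and is non-decreasing in $|G_+|$. The pair $(X,SX)$ is the differential of the sum of a linear map and a periodic $W^{1,2}$ map. Hence, for $s\ge1$,
\[
0=L_s\Big(\int X,\,0\Big)\le\int L_s(X,SX)\le\int L_s(1,SX)=\int(2d_s-d_s^2),
\]
where $d_s=(|SX|+1-s)_+$. Thus $\Phi(s)=\int d_s^2$ satisfies $\Phi'\le-\Phi$. Since $\Phi(1)=\int|SX|^2\le1$, we get $\Phi(\ell)\le e^{1-\ell}$. Finally, $2(|SX|-\ell)_+=2(d_\ell-1)_+\le d_\ell^2/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

We may assume that $A=\diag(\lam)$. Write $(a,b,c)=(\lam_{n-2},\lam_{n-1},\lam_n)$, so that $a\ge g\ge3$. The middle inequality is $\Wqc\le V$.

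\medskip\noindent\emph{The right inequality.}
Let $F=A+d\phi$ with $\phi$ smooth and periodic; such maps suffice in \eqref{eq:qc}. Fix the first $n-2$ variables, and work on the torus $\T^2$ of the last two. With $X=2\tilde F_+$ we have
\[
\int X=b+c,\qquad 2\tilde F_-=b-c+SX,\qquad \int\det\tilde F=bc .
\]
Split $X=X_1+X_2$, where $X_1=X/\max(1,|X|)$. Then $|X_2|=(x-1)_+$ and $|\int X_2|\ge(b+c-1)_+$, so
\begin{equation}\label{eq:X2}
\int(x-1)^2\ge\int|SX_2|^2+(b+c-1)_+^2 .
\end{equation}
Set $\ell=2a-(b-c)-\frac92$. Since $b-c\le2b$, we have $\ell\ge2g-\frac92\ge1$. From $y\le b-c+|SX_1|+|SX_2|$ and $2|SX_2|\le|SX_2|^2+1$ we get
\[
2(y+4-2a)_+\le|SX_2|^2+2(|SX_1|-\ell)_+ .
\]
Together with \eqref{eq:X2} and Lemma~\ref{lem:tail}, this gives
\[
\int_{\T^2}\Big((x-1)^2-2(y+4-2a)_+\Big)\ge(b+c-1)_+^2-\tfrac12e^{11/2-2g}.
\]
Now integrate the inequality of Lemma~\ref{lem:block} over $\T^n$. The term linear in $\check F-\check A$ has mean zero, and $\frac12e^{11/2}<123$. We obtain
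\[
\int_{\T^n}W(F)\ge|\check A-I|^2+(b+c-1)_+^2+1-2bc-123\,e^{-2g}.
\]
By \eqref{eq:square}, the right hand side is $\Wpl(A)-123\,e^{-2g}$.

\medskip\noindent\emph{The left inequality.}
If $b+c\ge1$, it says that $V\le W$. Let $b+c<1$. Then $k\ge1$, because $k=0$ would give $b+c\ge\al(b)\ge1$. Also $k\le2$, by Lemma~\ref{lem:basic} and $a\ge3$. The same lemma gives $\al(a)\ge\frac43$, so by \eqref{eq:integral}
\[
\al(b)-1=(\al(a)-1)\,e^{\al(a)-\al(b)}\,e^{-2g}\ge\tfrac13e^{-2g}.
\]
If $k=1$, then
\[
\Wpl-V=(\al(b)-b-c)^2-(1-b-c)^2\ge2(\al(b)-1)(1-b-c).
\]
If $k=2$, then $\Wpl-V=(2\tau-1)(1-2bc/\tau)$. Here $2\tau-1=\al(\tau)-1\ge\al(b)-1$, and $2bc/\tau\le(b+c)^2\le b+c$ since $\tau\ge\frac12$. In both cases the inequality follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
We use two standard facts \cite{BCR}. A finite-valued infimum of a semialgebraic function over a semialgebraic family of sets is semialgebraic (Tarski--Seidenberg). A semialgebraic function of one variable $a$ is either non-positive for all large $a$, or at least $a^{-N}$ for some $N$ and all large $a$.

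Along $A=\diag(a,\dots,a,0,0)$ the function $\Wpl$ is a polynomial in $a$, and Theorem~\ref{thm:gap} gives, for $a\ge3$,
\[
\tfrac13e^{-2a}\le\Wpl-\Wrc\le\Wpl-\Wqc\le123\,e^{-2a}.
\]
Hence $\Wqc$ is not semialgebraic.

Each $W^{(\nu)}$ is semialgebraic. So is $\Wpc$, since by Carath\'eodory's theorem it is an infimum over convex combinations of a fixed number of matrices with prescribed average minors \cite{Dac}. The function $\Wpl-\Wpc$ is positive for $a\ge3$, so it eventually exceeds $123\,e^{-2a}$. The function $\Wpl-W^{(\nu)}$ is at most $123\,e^{-2a}$, so it is eventually non-positive. These are the two strict inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equal}}

Write $\beta=2-\frac2n$. Here $\tau=\beta-s$ and $k\le1$, which gives the stated value of $V(A)$. After multiplication by a reflection, $W$ becomes the squared distance to the set $\operatorname O_n^-$ of orthogonal matrices with determinant $-1$, and $\diag(\lam)$ becomes $G_0=\diag(s,\dots,s,s-x)$. Set
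\[
N(G)=\frac{(\tr G)^2-\tr(G^2)}{n-1}-\frac{2(n-2)}n\tr G+n-\beta^2 .
\]
This is an affine function of the minors of order at most two. Therefore $\int N(G_0+d\phi)=N(G_0)$ for every $\phi\in W^{1,2}(\T^n,\R^n)$.

Denote by $G^{\mathrm s}$ and $G^{\mathrm a}$ the trace-free symmetric part and the antisymmetric part of $G$. For $Z\in\operatorname O_n^-$ put $\delta=n-2-\tr Z$. Expanding the square,
\begin{equation}\label{eq:N}
|G-Z|^2-N(G)=\tfrac n{n-1}|G^{\mathrm s}|^2-2\langle G^{\mathrm s},Z^{\mathrm s}\rangle+\tfrac{n-2}{n-1}|G^{\mathrm a}|^2-2\langle G^{\mathrm a},Z^{\mathrm a}\rangle+\tfrac2n\delta\tr G+\beta^2 .
\end{equation}
The matrix $Z$ is an orthogonal sum of $-1$, an identity block, and planar rotations by angles $\vartheta_r$. Thus $\delta=\sum2(1-\cos\vartheta_r)\in[0,2n]$, and
\[
|Z^{\mathrm a}|^2=\sum2\sin^2\vartheta_r\le2\delta,\qquad |Z^{\mathrm s}|^2\le n-\tfrac1n(n-2-\delta)^2\le\tfrac{n}{n-1}\beta^2+2\delta .
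\]
Minimizing \eqref{eq:N} over $G^{\mathrm s}$ and $G^{\mathrm a}$ gives
\begin{equation}\label{eq:Nlower}
|G-Z|^2-N(G)\ge\delta\big(\tfrac2n\tr G-6\big)\ge-4(3n-\tr G)_+ .
\end{equation}
Taking $G=G_0$ and $Z=\diag(1,\dots,1,-1)$ in \eqref{eq:N} gives $W(A)-N(G_0)=(\beta-x)^2$. That is, $N(G_0)=V(A)$.

Given a periodic $\phi$, choose a measurable $Z:\T^n\to\operatorname O_n^-$ which is pointwise nearest to $G_0+d\phi$. Let $d\psi$ be the $L^2$ projection of $Z$ onto the differentials of periodic maps. By \eqref{eq:Nlower},
\[
\int|G_0+d\phi-Z|^2\ge\int|G_0+d\psi-Z|^2\ge V(A)-4\int\big(3n-ns+x-\operatorname{div}\psi\big)_+ .
\]
The function $\operatorname{div}\psi=\Delta^{-1}\operatorname{div}\operatorname{div}Z$ has mean zero and is a sum of second order Riesz transforms of functions bounded by $1$. Its BMO norm is therefore bounded in terms of $n$. By the John--Nirenberg inequality \cite[Chapter IV]{Ste}, the last term is at most $Ce^{-cs}$. \qed

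\section{Discussion}\label{sec:discussion}

\paragraph{Equality of the envelopes}
By Theorem~\ref{thm:main}, $\Wqc=\Wrc$ if and only if the explicit function $V$ is quasiconvex. We conjecture that it is, and Theorems~\ref{thm:gap} and~\ref{thm:equal} support this. It cannot be deduced from rank-one convexity and frame indifference alone \cite{CDD}. By Corollary~\ref{cor:trans}, it cannot be proved by polyconvex lower bounds either.

\paragraph{Orientation-preserving maps}
The layering used in Proposition~\ref{prop:upper} passes through matrices with negative determinant. If only orientation-preserving deformations are allowed, it is no longer available, and $V$ is only a lower bound for the rank-one convex envelope of the constrained energy. The planar constrained problem is treated in \cite{MGK}. We do not know its solution for $n\ge3$.

\appendix
\section{Proof of Lemma~\ref{lem:criterion}}\label{app}

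Let $\lam\in\Lambda^\circ$ and $B\in M_n$. The signed singular values of $\diag(\lam)+tB$ are analytic near $t=0$, and
\[
\lam_i(t)=\lam_i+tB_{ii}+t^2\sum_{l\ne i}\Big(\frac{(B_{il}+B_{li})^2}{4(\lam_i-\lam_l)}+\frac{(B_{il}-B_{li})^2}{4(\lam_i+\lam_l)}\Big)+O(t^3).
\]
For $\lam_n\ne0$ this is second order perturbation theory for the symmetric matrix $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$, which at $A=\diag(\lam)$ has the simple eigenvalues $\pm\lam_i$ with eigenvectors $(e_i,\pm e_i)/\sqrt2$. The case $\lam_n=0$ follows by continuity, since $\lam_n=\det A/(\lam_1\cdots\lam_{n-1})$ is analytic there too.

If $B$ has rank one, then
\[
4B_{ii}B_{ll}=4B_{il}B_{li}=(B_{il}+B_{li})^2-(B_{il}-B_{li})^2 .
\]
At a generic point, the chain rule and \eqref{eq:adm} therefore give
\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}v\big(\diag(\lam)+tB\big)
&=\sum_ih_iB_{ii}^2+\frac12\sum_{i<l}\Big(p_{il}(B_{il}+B_{li})^2+q_{il}(B_{il}-B_{li})^2\Big)\\
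&\ge\sum_{i,l}E_{il}B_{ii}B_{ll}\ge0 .
\end{align*}
By invariance, the same holds at every matrix with generic signed singular values.

The matrices with $\lam\in\partial\Lambda$ form a semialgebraic set $\Sigma$ of dimension at most $n^2-2$. Indeed, $\partial\Lambda$ has dimension $n-1$, the group $\SO_n\times\SO_n$ has dimension $n(n-1)$, and for $\lam\in\partial\Lambda$ the stabilizer of $\diag(\lam)$ contains a circle.

Fix a rank-one matrix $B$. For almost every $A$, the line $A+\R B$ misses $\Sigma$ and the signed singular values of $A$ are generic. Along such a line the functions $\gamma(\lam_m)-\lam_m$ are analytic and not identically zero, so the non-generic points form a discrete set. By Lemma~\ref{lem:first}, $t\mapsto V(A+tB)$ is $C^1$. Its second derivative is non-negative off a discrete set, so it is convex. Since $V$ is continuous, it is convex along $A+\R B$ for every $A$. \qed

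\end{document}
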